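\documentclass[11pt,reqno]{amsart}
\usepackage{mathtools,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\call}{\mathcal{L}}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ev}{ev}

\begin{document}
\title[The invariant Thom-Smale complex by rescaling]{Realizations of the invariant Thom-Smale complex by rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

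\begin{abstract}
Let a compact connected Lie group act on a closed oriented manifold, and let $f$ be an invariant Morse-Bott function with finitely many critical orbits and a transverse gradient flow. Zhuang proved that the invariant Thom-Smale complex of $f$ computes de Rham cohomology and that, once the metric is adjusted near the critical orbits, it is isomorphic to the invariant Witten instanton complex. We give one short proof of both results, with no adjustment of the metric. First, a compactness argument shows that rescaled eigenforms converge to Gaussians on the normal slices. Second, Laplace's method shows that the normalized integration map is asymptotically isometric. The cochain isomorphism, the cohomology, and the sharp spectral threshold then follow by linear algebra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Witten \cite{witten} proposed to recover the Thom-Smale complex of a Morse function $f$ from the low eigenforms of the Laplacian of $d_T=e^{-Tf}de^{Tf}$ as $T\to+\infty$. Helffer and Sj\"ostrand \cite{hs} proved this, and Bismut and Zhang \cite{bz,zhang} gave a simpler proof in which the isomorphism is integration over unstable manifolds. For Morse-Bott functions, the deformation yields the Morse-Bott inequalities \cite{bismut,hsbott}, but the Thom-Smale complex of Austin and Braam \cite{ab} is in general infinite dimensional.

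Zhuang \cite{zhuang} observed that if the critical manifolds are orbits of a compact group, then the invariant forms give a finite dimensional complex, and he constructed its analytic realization. The purpose of this paper is to simplify the proofs of his two main theorems. The setting is the following.

\begin{assumption}\label{assumption}
A compact connected Lie group $G$ acts smoothly on a closed oriented $m$-manifold $M$, preserving a Riemannian metric and a smooth function $f$. Moreover:
\begin{enumerate}[label=(a\arabic*)]
\item\label{a1} $\crit(f)$ is a finite union of orbits, and the Hessian of $f$ is nondegenerate normal to them.
\item\label{a2} For the flow of $-\nabla f$, the unstable manifold $W^u(q)$ of each critical point is transverse to the stable manifold $W^s(\calo)$ of each critical orbit.
\end{enumerate}
\end{assumption}

We start with the topological side. For a critical orbit $\calo$ of Morse index $i=i(\calo)$, the map $\pi:W^u(\calo)\to\calo$ is a bundle with fiber $\mathbb R^i$. Let $\cale$ be the flat line bundle of orientations of its fibers, and put
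\begin{equation}
\calc^k=C^k(M,f)^G\coloneqq\bigoplus_{\calo}\Omega^{k-i(\calo)}(\calo,\cale)^G,\qquad \calc\coloneqq\bigoplus_k\calc^k .
\end{equation}
An invariant form on an orbit is determined by its value at one point, so $\dim\calc<\infty$. The boundary map $\partial$, recalled in \eqref{boundary}, is the sum of $d$ and of integrals over spaces of flow lines. The first result is \cite[Theorem 1.5]{zhuang}.

\begin{theorem}\label{topological}
Under Assumption \ref{assumption}, $(\calc,\partial)$ is a cochain complex, and its cohomology is isomorphic to the de Rham cohomology of $M$.
\end{theorem}

We turn to the analytic side. Let $D_T=d_T+d_T^*$, and for $\alpha>0$ let
\begin{equation}
F_T(\alpha)=F^*_T(M,f,\alpha)^G\coloneqq\bigoplus_{0\leqslant\lambda\leqslant\alpha}\ker\left(D_T^2-\lambda\right)\cap\Omega^*(M)^G .
\end{equation}
With the differential $d_T$, this is the invariant Witten instanton complex. The two sides are related by
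\begin{equation}
\Phi\eta\coloneqq\sum_\calo\pi_*\left(\eta|_{W^u(\calo)}\right)\in\calc,\qquad \Phi_T\eta\coloneqq\Phi(e^{Tf}\eta)\qquad(\eta\in\Omega^*(M)^G).
\end{equation}
The induced metrics on the critical orbits give an $L^2$ inner product on $\calc$ and a Hodge-de Rham operator $d+d^*$ with coefficients in $\cale$. Let $\alpha_0$ be the largest eigenvalue of $(d+d^*)^2$ on $\calc$.

\begin{theorem}\label{analytic}
Under Assumption \ref{assumption}, for every $\alpha>\alpha_0$ and all sufficiently large $T$, the map
\begin{equation}
\Phi_T:(F_T(\alpha),d_T)\to(\calc,\partial)
\end{equation}
is an isomorphism of cochain complexes.
\end{theorem}

\begin{remark}
In \cite[Theorem 1.8]{zhuang}, this is proved for a metric that has been adjusted to a normal form near $\crit(f)$. That metric is invariant and is taken there to satisfy \ref{a2}, which is needed to define $\partial$. It is therefore a special case of Theorem \ref{analytic}. One may also use the adjusted metric only for $D_T$ and keep the original flow; see Remark \ref{two metrics}.
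\end{remark}

The proof in \cite{zhuang} follows Bismut and Lebeau \cite{bl}. It computes the connection of the adjusted metric, splits $D_T$ into horizontal and vertical parts, establishes a spectral gap, expands the resolvent in a formal series, and estimates a determinant. The topological theorem has a separate proof by a spectral sequence. None of these steps is used here.

Our main idea is that the weight $e^{Tf}$ already concentrates the integral over $W^u(p)$ at distance $O(T^{-1/2})$ from $p$. Away from this scale, polynomial bounds on the eigenforms suffice. At this scale, invariance reduces $D_T$ to an operator on a normal slice, and only its leading term matters. Thus a diagonal normalization of $\Phi_T$ is asymptotically isometric. The normalization turns $\partial$ into $d$ plus exponentially small terms, and this is how we obtain $\alpha_0$ without computing a horizontal operator.

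Several ingredients have earlier sources. The model operator and the Gaussian test forms are those of \cite{witten,zhang}. For Morse functions, asymptotic isometry is a known form of the Helffer-Sj\"ostrand theorem; see Burghelea's notes \cite{burghelea}. These notes also discuss the spectrum for Morse-Bott and $G$-Morse functions with metrics in normal form, and point out that $\partial$ is determined by the integration map. The link between bounded eigenvalues and the Laplacian of the critical set goes back to \cite{bismut,hsbott,bl}. Rescaling combined with local elliptic estimates was used for Morse inequalities by Berman \cite{berman} in the holomorphic case and by Chen \cite{chen} for the Witten Laplacian. Our contribution is to apply that method to the integration map, and to deduce the spectral information from the cochain identity.

Apart from textbook facts, we quote only the compactification by broken flow lines (Theorem \ref{compactification}), which \cite{zhuang} also quotes in order to define $\partial$ and $\Phi_T$. We use no lemma of \cite{zhuang}.

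The paper is arranged as follows. In Section \ref{sec integration}, we define $\partial$ and check that $\Phi d=\partial\Phi$. In Section \ref{sec slice}, we rescale $D_T$ on a slice. In Section \ref{sec limits}, we prove the asymptotic isometry. In Section \ref{sec realization}, we deduce both theorems, and in Section \ref{sec corollaries} we add two complements.

\section{The integration map}\label{sec integration}
In this section, we recall the boundary map and apply Stokes' theorem to the unstable manifolds.

In fiber integrals, we put the fiber directions last. We denote an element of $\mathfrak g$ and the vector field it generates by the same letter. Since $\pi$ is equivariant, for $\eta\in\Omega^k(M)^G$, a critical point $p$ of index $i\leqslant k$, and $X=(X_1,\dots,X_{k-i})\in\mathfrak g^{k-i}$, we have
\begin{equation}\label{fiber formula}
(\Phi\eta)_p(X)=\int_{W^u(p)}\eta(X_1,\dots,X_{k-i},\cdot,\dots,\cdot).
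\end{equation}
If $i>k$, then $(\Phi\eta)_p=0$.

For distinct critical orbits $\calo'$ and $\calo$, let $\calm(\calo',\calo)=(W^u(\calo')\cap W^s(\calo))/\mathbb R$. It is empty unless $f(\calo')>f(\calo)$. Let $u$ and $\ell$ be the maps sending a flow line to its initial and final points. By \ref{a2} and equivariance, $u:\calm(\calo',\calo)\to\calo'$ is a bundle whose fibers $\calm(q,\calo)$ have dimension $r-1$, where $r=i(\calo')-i(\calo)$. Along a flow line $\gamma$, transversality relates orientations by the rule
\begin{equation}\label{orientation}
[W^u(q)]=[\calm(q,\calo)]\,[-\nabla f]\,[W^u(\ell(\gamma))].
\end{equation}
With this rule, $u_*\ell^*$ sends $\cale$-valued forms on $\calo$ to $\cale$-valued forms on $\calo'$. The boundary map of \cite{ab,zhuang} is
\begin{equation}\label{boundary}
\partial\omega=d\omega+(-1)^j\sum_{\calo'\neq\calo}u_*\ell^*\omega\qquad\left(\omega\in\Omega^j(\calo,\cale)^G\right).
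\end{equation}

The integrals converge because of the following theorem \cite[Lemmas 2.6, 3.3, 3.4 and Theorem A.11]{ab}.

\begin{theorem}[Austin-Braam]\label{compactification}
Let $q\in\calo'$ be a critical point.
\begin{enumerate}[label=\normalfont(\roman*)]
\item Adding broken flow lines makes $W^u(q)$ and each $\calm(q,\calo)$ the interiors of compact manifolds with corners. The map $\ell$ extends smoothly, and the inclusion of $W^u(q)$ extends to a smooth map $\ev:\overline{W^u(q)}\to M$.
\item The codimension one stratum of $\overline{W^u(q)}$ is the disjoint union of the spaces $\calm(q,\calo)\times_\calo W^u(\calo)$. On each of them, $\ev$ is the second projection, and the boundary orientation is $(-1)^{r-1}[\calm(q,\calo)][W^u(\ell(\gamma))]$.
\end{enumerate}
\end{theorem}

The sign in (ii) comes from \eqref{orientation}: the flow direction points outward, and it must be moved past $r-1$ other directions.

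\begin{remark}
This statement, for an arbitrary invariant metric satisfying \ref{a2}, is the one used in \cite[Sections 2 and 3]{zhuang}. The proof in \cite{ab} is only sketched. A detailed treatment for metrics in normal form near $\crit(f)$, which include the adjusted metric, is given in \cite[Section 2]{bh}; see also \cite[Section 3]{bonciocat}. We use the theorem only for the convergence of the integrals and for Proposition \ref{stokes}.
\end{remark}

In particular, $W^u(q)$ has finite volume, and integrating over it is the same as integrating over $\overline{W^u(q)}$. All the constructions above are equivariant, so $\Phi$ takes values in $\calc$, and $\partial$ maps $\calc^k$ to $\calc^{k+1}$.

\begin{proposition}\label{stokes}
On $\Omega^*(M)^G$, we have $\Phi d=\partial\Phi$, and hence $\Phi_Td_T=\partial\Phi_T$.
\end{proposition}
\begin{proof}
Let $\eta$ have degree $k$, and let $q\in\calo'$. Choose a smooth map $\sigma$ from a neighborhood of $q$ in $\calo'$ to $G$ with $\sigma(x)q=x$. Pull $\eta$ back by $(x,w)\mapsto\sigma(x)\ev(w)$, where $w\in\overline{W^u(q)}$. Stokes' theorem in the variable $w$ gives
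\begin{equation}
(\Phi d\eta)_{\calo'}=d(\Phi\eta)_{\calo'}+(-1)^{k+1-i(\calo')}\sum_{\calo}I_\calo,
\end{equation}
where $I_\calo$ is the fiber integral over the face indexed by $\calo$. Integrating first along the fibers of $W^u(\calo)$ and then over the flow lines, we get $I_\calo=(-1)^{r-1}u_*\ell^*(\Phi\eta)_\calo$. The total sign is $(-1)^{k-i(\calo)}$, and $k-i(\calo)$ is the degree of the form $(\Phi\eta)_\calo$. This agrees with \eqref{boundary}.
\end{proof}

We have not yet proved, and have not used, that $\partial^2=0$.

\section{Deformed Hodge Laplacian on a slice}\label{sec slice}
In this section, we find the leading term of $D_T$ near a critical orbit and bound the number of low eigenvalues from below. From now on $T$ is large, $\|\cdot\|$ is the $L^2$ norm, and $C,C_k,\varepsilon$ denote positive constants independent of $T$.

For a covector $\xi$, let $c(\xi)=\xi\wedge{}-\iota_\xi$ and $\hat c(\xi)=\xi\wedge{}+\iota_\xi$. Then
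\begin{equation}
D_T=D+T\hat c(df),
\end{equation}
where $D$ is the Hodge-de Rham operator of $M$. The operator $D_T$ is elliptic and self-adjoint, and it commutes with $G$. Hence the invariant $L^2$ forms have an orthonormal basis of smooth eigenforms of $D_T^2$. Each $F_T(\beta)$ is finite dimensional, graded, and preserved by $d_T$ and $d_T^*$, and
\begin{equation}\label{low}
\|D_T\eta\|\leqslant\sqrt\beta\,\|\eta\|\qquad(\eta\in F_T(\beta)).
\end{equation}

Fix a point $p$ in each critical orbit $\calo$. We usually omit $\calo$ from the notation. Let $V=(T_p\calo)^\perp$ and $\nu=\dim V$. Choose an orthonormal basis $e_1,\dots,e_\nu$ of $V$ that diagonalizes the Hessian, with eigenvalues $\mu_1,\dots,\mu_i<0$ and $\mu_{i+1},\dots,\mu_\nu>0$, and let $e^j$ be the dual covectors. The span $V^-$ of $e_1,\dots,e_i$ is $T_pW^u(p)$, and we orient it by this basis. Put
\begin{equation}
\theta=e^1\wedge\dots\wedge e^i,\qquad Q(z)=\sum_j|\mu_j|z_j^2,\qquad \varphi(z)=\Big(\int_Ve^{-Q}\Big)^{-1/2}e^{-Q(z)/2}.
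\end{equation}
An integral over a zero dimensional vector space means evaluation at $0$.

The stabilizer $G_p$ preserves $V^-$ and $Q$, and it acts on $\theta$ as it does on $\cale_p$. Thus $\omega\mapsto\omega_p\wedge\theta$ identifies $\Omega^*(\calo,\cale)^G$ with
\begin{equation}
K_\calo\coloneqq\left(\Lambda^*T_p^*\calo\wedge\theta\right)^{G_p}\subseteq\Lambda^*T^*_pM.
\end{equation}
So $\calc=\bigoplus_\calo K_\calo$ as graded spaces, with $\|b\|^2=\sum_\calo\vol(\calo)|b_\calo|^2$.

Choose $\delta>0$ so that the normal exponential maps give disjoint tubular neighborhoods of radius $3\delta$. Trivialize $\Lambda^*T^*M$ over the slice $\{\exp_py:y\in V,\ |y|<3\delta\}$ by radial parallel transport. By the slice theorem, restriction identifies invariant forms $\eta$ on the tube with $G_p$-equivariant maps $y\mapsto\hat\eta(y)\in\Lambda^*T_p^*M$. We define the rescaled form
\begin{equation}
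S_T\eta(z)\coloneqq T^{-\nu/4}\,\hat\eta(z/\sqrt T)\qquad(|z|\leqslant2\delta\sqrt T).
\end{equation}
The Jacobian of the normal exponential map is invariant. So there is a smooth function $\kappa>0$ with $\kappa(0)=\vol(\calo)$ such that
\begin{equation}\label{mass}
\int_{\dist(\cdot,\calo)\leqslant R/\sqrt T}|\eta|^2=\int_{|z|\leqslant R}|S_T\eta(z)|^2\,\kappa(z/\sqrt T)\,dz\qquad(0<R\leqslant2\delta\sqrt T).
\end{equation}

\begin{lemma}\label{rescaled}
On invariant forms, $S_TD_T=\sqrt T\,\call_TS_T$, where
\begin{equation}\label{LT}
\call_T=\sum_jA_j(z/\sqrt T)\,\partial_{z_j}+T^{-1/2}B(z/\sqrt T)+\sqrt T\,P(z/\sqrt T).
\end{equation}
The matrices $A_j,B,P$ are smooth and independent of $T$, the operator $\sum_jA_j(y)\partial_{y_j}$ is elliptic, and
\begin{equation}\label{taylor}
A_j(y)=c(e^j)+O(|y|),\qquad P(y)=\sum_j\mu_jy_j\,\hat c(e^j)+O(|y|^2).
\end{equation}
\end{lemma}
\begin{proof}
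Choose a smooth map $\sigma$ from a neighborhood of $p$ in $\calo$ to $G$ with $\sigma(x)p=x$ and $\sigma(p)=1$. Use the chart
\begin{equation}\label{chart}
(x,y)\mapsto\sigma(x)\exp_py,
\end{equation}
and translate the trivialization by $\sigma(x)$. An invariant form is then represented by $\hat\eta(y)$, which does not depend on $x$. Evaluating the local expression of $D_T\eta$ at $x=p$, we get
\[
\widehat{D_T\eta}=\Big(\sum_jA_j\partial_{y_j}+B+TP\Big)\hat\eta,\qquad A_j=c(dy_j),\quad P=\hat c(df).
\]
The $dy_j$ are linearly independent, which gives ellipticity. At $p$, we have $dy_j=e^j$ and $df=0$, and $\nabla df$ is the Hessian. This gives \eqref{taylor}. Finally, substitute $y=z/\sqrt T$.
\end{proof}

Therefore the coefficients of $\call_T$ converge, with their derivatives and uniformly on compact sets, to those of
\begin{equation}
\call\coloneqq\sum_j\left(c(e^j)\,\partial_{z_j}+\mu_jz_j\,\hat c(e^j)\right).
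\end{equation}

\begin{lemma}\label{kernel}
The distributional solutions $h\in L^2(V,\Lambda^*T_p^*M)$ of $\call h=0$ are exactly the maps $\varphi\cdot a\wedge\theta$ with $a\in\Lambda^*T_p^*\calo$.
\end{lemma}
\begin{proof}
The Clifford relations give
\[
\call^2=\sum_j\left(-\partial_{z_j}^2+\mu_j^2z_j^2-|\mu_j|\right)+2\sum_j|\mu_j|\,\Pi_j,
\]
where $\Pi_j=\iota_{e_j}e^j\wedge{}$ for $j\leqslant i$, and $\Pi_j=e^j\wedge\iota_{e_j}$ for $j>i$. The first sum is a nonnegative harmonic oscillator with kernel $\mathbb R\varphi$. The $\Pi_j$ are commuting orthogonal projections with common kernel $\Lambda^*T_p^*\calo\wedge\theta$. Pairing $\call^2h=0$ with the Hermite basis shows that $h$ has the stated form. Conversely, such an $h$ is a Schwartz function, and $\|\call h\|^2=(\call^2h,h)=0$.
\end{proof}

\begin{proposition}\label{lower}
There is $\beta_0>0$ such that $\dim F_T(\beta_0)\geqslant\dim\calc$ for all large $T$.
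\end{proposition}
\begin{proof}
Let $\rho$ be a smooth function on $[0,\infty)$ that equals $1$ near $0$ and is supported in $[0,\delta]$. For $b\in\calc$, let $J_Tb$ be the invariant form supported in the tubes and given near each $\calo$ by
\[
S_TJ_Tb=\rho(|z|/\sqrt T)\,\varphi(z)\,b_\calo .
\]
By \eqref{mass}, $\|J_Tb\|\geqslant\frac12\|b\|$ for large $T$. Since $\call(\varphi b_\calo)=0$, the formulas \eqref{LT} and \eqref{taylor} give
\[
|S_TD_TJ_Tb|=\sqrt T\,|\call_TS_TJ_Tb|\leqslant C(1+|z|^2)\,\varphi(z)\,|b_\calo|.
\]
Here the derivative of the cutoff contributes at most $C\varphi|b_\calo|$. By \eqref{mass} again, $\|D_TJ_Tb\|^2\leqslant\beta_0\|J_Tb\|^2$ for some constant $\beta_0$. Hence no nonzero $J_Tb$ is orthogonal to $F_T(\beta_0)$.
\end{proof}

\section{Limits of eigenforms}\label{sec limits}
In this section, we show that the normalized integration map is asymptotically isometric. We fix $\beta>0$, on which the constants may depend, and an integer $s>m/2+1$.

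\begin{lemma}\label{bounds}
For large $T$, every $\eta\in F_T(\beta)$ with $\|\eta\|=1$ satisfies
\begin{align}
\sup_M|\eta|&\leqslant CT^s,\label{global}\\
|S_T\eta(z)|+|\nabla S_T\eta(z)|&\leqslant C(1+|z|)^s\qquad(|z|\leqslant\delta\sqrt T),\label{local}\\
\int_{\dist(\cdot,\crit(f))\geqslant R/\sqrt T}|\eta|^2&\leqslant CR^{-2}\qquad(R>0).\label{tight}
\end{align}
\end{lemma}
\begin{proof}
The elliptic estimate for $D=D_T-T\hat c(df)$ gives
\[
\|\eta\|_{H^{k+1}}\leqslant C_k\left(\|D_T\eta\|_{H^k}+T\|\eta\|_{H^k}\right).
\]
Since $D_T$ preserves $F_T(\beta)$ and satisfies \eqref{low}, induction on $k$ gives $\|\eta\|_{H^k}\leqslant C_kT^k\|\eta\|$ for all $\eta\in F_T(\beta)$. The Sobolev embedding yields \eqref{global}.

For \eqref{local}, we repeat this argument on the balls $U_k\subseteq V$ with center $z$ and radius $2^{-k}$. On $U_0$, the first order part of $\call_T$ is uniformly elliptic, and its coefficients are bounded in every $C^k$ norm, uniformly in $T$ and $z$. Since $P(0)=0$, the zeroth order part has $C^k$ norm at most $C_k(1+|z|)$. The interior estimate for the first order part thus gives
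\[
\|S_T\eta\|_{H^{k+1}(U_{k+1})}\leqslant C_k\left(T^{-1/2}\|S_TD_T\eta\|_{H^k(U_k)}+(1+|z|)\|S_T\eta\|_{H^k(U_k)}\right).
\]
By \eqref{mass}, $\|S_T\eta\|_{L^2(U_0)}\leqslant C\|\eta\|$. Induction gives $\|S_T\eta\|_{H^k(U_k)}\leqslant C_k(1+|z|)^k\|\eta\|$ for all $\eta\in F_T(\beta)$, and the Sobolev embedding on $U_s$ yields \eqref{local}.

Finally,
\[
D_T^2=D^2+T^2|df|^2+T\left(D\hat c(df)+\hat c(df)D\right),
\]
and the operator in parentheses has order zero. Hence $T^2\int_M|df|^2|\eta|^2\leqslant\beta+CT$. By \ref{a1}, $|df|\geqslant\varepsilon\dist(\cdot,\crit(f))$, and \eqref{tight} follows.
\end{proof}

Let $N_T$ be the automorphism of $\calc$ that multiplies $K_\calo$ by the positive number
\begin{equation}\label{normalization}
n_\calo(T)\coloneqq e^{Tf(\calo)}\,T^{\nu/4-i/2}\int_{V^-}e^{-Q/2}\varphi\,dz,
\end{equation}
and put $\Psi_T\coloneqq N_T^{-1}\Phi_T$.

\begin{proposition}\label{isometry}
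As $T\to+\infty$, we have $\|\Psi_T\eta\|\to1$ uniformly over the unit vectors $\eta\in F_T(\beta)$.
\end{proposition}
\begin{proof}
The map $\Psi_T$ preserves degrees, and different degrees are orthogonal. So it suffices to take a sequence $T\to+\infty$ and unit vectors $\eta_T\in F_T(\beta)$ of a fixed degree $k$, and to find a subsequence along which $\|\Psi_T\eta_T\|\to1$.

\smallskip\noindent\textbf{Part I: the limit.} By \eqref{local} and the Arzel\`a-Ascoli theorem, we may assume that for each $\calo$ the maps $h_T=S_T\eta_T$ converge locally uniformly on $V$ to some $h$. By \eqref{mass}, $h$ is square integrable. By Lemma \ref{rescaled}, \eqref{low}, and \eqref{mass},
\[
\|\call_Th_T\|_{L^2}=T^{-1/2}\|S_TD_T\eta_T\|_{L^2}\leqslant CT^{-1/2}.
\]
Thus $\call h=0$ in the sense of distributions. Since $h(0)$ is fixed by $G_p$, Lemma \ref{kernel} gives $h=\varphi\,b_\calo$ with $b_\calo\in K_\calo$ of degree $k$. Let $b=(b_\calo)_\calo\in\calc$.

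For fixed $R$, we pass to the limit in \eqref{mass} and use \eqref{tight}:
\[
1-CR^{-2}\leqslant\sum_\calo\vol(\calo)\,|b_\calo|^2\int_{|z|\leqslant R}\varphi^2\,dz\leqslant1 .
\]
Letting $R\to\infty$ gives $\|b\|=1$. It remains to prove that $\Psi_T\eta_T\to b$.

\smallskip\noindent\textbf{Part II: the integral.} Fix $\calo$. If $k<i$, the $\calo$-components of $\Psi_T\eta_T$ and $b$ both vanish. Otherwise, write $b_\calo=a\wedge\theta$ and fix $X\in\mathfrak g^{k-i}$. Since $\mathfrak g$ spans $T_p\calo$, by \eqref{fiber formula} and \eqref{normalization} we must show that
\begin{equation}\label{goal}
T^{i/2-\nu/4}\int_{W^u(p)}e^{T(f-f(p))}\,\eta_T(X,\cdot)\ \longrightarrow\ a(X)\int_{V^-}e^{-Q/2}\varphi\,dz .
\end{equation}

By the unstable manifold theorem, there is a smooth embedding $w$ of a closed ball $U\subseteq V^-$ centered at $0$ onto a neighborhood of $p$ in $W^u(p)$, with $w(0)=p$ and $dw_0=\mathrm{id}$. Let $y(v)$ be the $y$-coordinate of $w(v)$ in the chart \eqref{chart}. Then
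\begin{equation}\label{expansions}
y(v)=v+O(|v|^2),\qquad f(w(v))-f(p)=-\tfrac12Q(v)+O(|v|^3).
\end{equation}
We shrink $U$ so that $|y(v)|\leqslant2|v|\leqslant\delta$ and $f(w(v))-f(p)\leqslant-\frac14Q(v)$ on $U$.

Every point of $W^u(p)\setminus w(U)$ is reached by flowing from $w(\partial U)$, so $f-f(p)\leqslant-\varepsilon$ there. The volume of $W^u(p)$ is finite, and the vector fields in $X$ are bounded. By \eqref{global}, this region contributes $O(T^{i/2-\nu/4+s}e^{-\varepsilon T})$ to \eqref{goal}, which tends to $0$.

On $U$, we can write
\[
w^*\big(\eta_T(X,\cdot)\big)=\lambda_v\big(\hat\eta_T(y(v))\big)\,dv,
\]
where $\lambda_v$ is a smooth family of linear functionals on $\Lambda^kT_p^*M$, independent of $T$. At the origin,
\[
\lambda_0(b_\calo)=(a\wedge\theta)(X,e_1,\dots,e_i)=a(X).
\]
After the substitution $v=z/\sqrt T$, the contribution of $w(U)$ to \eqref{goal} is
\begin{equation}\label{laplace}
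\int_{\sqrt T\,U}e^{T\left(f(w(z/\sqrt T))-f(p)\right)}\ \lambda_{z/\sqrt T}\Big(h_T\big(\sqrt T\,y(z/\sqrt T)\big)\Big)\,dz .
\end{equation}
By \eqref{expansions} and Part I, the integrand converges pointwise to $e^{-Q(z)/2}\varphi(z)\,a(X)$. By \eqref{local}, it is bounded by $Ce^{-Q(z)/4}(1+|z|)^s$. Dominated convergence gives \eqref{goal}.
\end{proof}

\section{Topological and analytic realizations}\label{sec realization}
In this section, we prove the two theorems. Fix any $\beta\geqslant\beta_0$, and restrict $\Phi_T$ and $\Psi_T$ to $F_T(\beta)$. For large $T$, the map $\Phi_T$ is injective by Proposition \ref{isometry}, and $\dim F_T(\beta)\geqslant\dim\calc$ by Proposition \ref{lower}. Together with Proposition \ref{stokes}, this shows that
\begin{equation}\label{bijection}
\Phi_T:F_T(\beta)\to\calc\ \text{ is bijective, and }\ \partial=\Phi_Td_T\Phi_T^{-1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{topological}]
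By \eqref{bijection}, $\partial^2=0$, and $(\calc,\partial)$ is isomorphic to $(F_T(\beta),d_T)$. The orthogonal complement of $F_T(\beta)$ in $\Omega^*(M)^G$ is a subcomplex for $d_T$, and it has the contracting homotopy $d_T^*D_T^{-2}$. So $F_T(\beta)$ has the cohomology of $(\Omega^*(M)^G,d_T)$. Multiplication by $e^{Tf}$ identifies the latter complex with $(\Omega^*(M)^G,d)$. As $G$ is compact and connected, this complex computes the de Rham cohomology of $M$ \cite[Theorem 1.28]{fot}.
\end{proof}

To replace $\beta$ by an arbitrary $\alpha>\alpha_0$, we read the eigenvalues off the cochain identity.

\begin{proposition}\label{spectrum}
As $T\to+\infty$, we have $\Psi_TD_T^2\Psi_T^{-1}\to(d+d^*)^2$ in $\operatorname{End}(\calc)$. Hence, in each degree and with multiplicities, the eigenvalues of $D_T^2$ on $F_T(\beta)$ converge to those of $(d+d^*)^2$ on $\calc$.
\end{proposition}
\begin{proof}
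By \eqref{bijection},
\[
\partial_T\coloneqq\Psi_Td_T\Psi_T^{-1}=N_T^{-1}\partial N_T.
\]
The diagonal blocks of $\partial_T$ equal $d$. For $\calo'\neq\calo$, its block from $K_\calo$ to $K_{\calo'}$ is that of $\partial$ multiplied by $n_\calo(T)/n_{\calo'}(T)$. This block vanishes unless $f(\calo')>f(\calo)$, and in that case the ratio tends to $0$ by \eqref{normalization}. Thus $\partial_T\to d$.

By Proposition \ref{isometry}, all singular values of the bijection $\Psi_T$ tend to $1$, so $\Psi_T\Psi_T^*\to\mathrm{id}$. Therefore
\[
\Psi_Td_T^*\Psi_T^{-1}=(\Psi_T\Psi_T^*)\,\partial_T^*\,(\Psi_T\Psi_T^*)^{-1}\to d^*.
\]
Adding and squaring gives the first assertion. The second follows because the roots of a characteristic polynomial depend continuously on the matrix.
\end{proof}

\begin{proof}[Proof of Theorem \ref{analytic}]
Let $\alpha>\alpha_0$, and take $\beta=\max\{\alpha,\beta_0\}$. By Proposition \ref{spectrum}, for large $T$ all eigenvalues of $D_T^2$ on $F_T(\beta)$ are smaller than $\alpha$. Hence $F_T(\alpha)=F_T(\beta)$, and \eqref{bijection} is the assertion.
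\end{proof}

\section{A corollary and a remark}\label{sec corollaries}
In this section, we show that the threshold $\alpha_0$ cannot be lowered, and that the flow and the Laplacian may come from different metrics.

\begin{corollary}
If $0<\alpha<\alpha_0$, then for large $T$ the map $\Phi_T:F_T(\alpha)\to\calc$ is injective but not surjective.
\end{corollary}
\begin{proof}
Take $\beta=\max\{\alpha,\beta_0\}$. By Proposition \ref{spectrum}, some eigenvalue of $D_T^2$ on $F_T(\beta)$ tends to $\alpha_0$. So $F_T(\alpha)$ is a proper subspace of $F_T(\beta)$, and we apply \eqref{bijection}.
\end{proof}

\begin{remark}\label{two metrics}
Theorem \ref{analytic} remains true if $W^u$, $\partial$, and $\Phi_T$ are defined by an invariant metric satisfying \ref{a2}, while $D_T$ and $\alpha_0$ are defined by any other invariant metric.

Indeed, define $V$, $V^-$, and $Q$ by the second metric. The Hessian is negative definite on $T_pW^u(p)$ and nonnegative on $(V^-)^\perp$. So the orthogonal projection $T_pW^u(p)\to V^-$ is a $G_p$-equivariant isomorphism, which we use to orient $W^u(p)$ and to identify $\calc$ with $\bigoplus_\calo K_\calo$. The only other change is in Part II of the proof of Proposition \ref{isometry}. There we take $dw_0$ to be the inverse of this projection, and we write the $V$-component of $dw_0(z)$ as $z+z^+$ with $z^+\perp V^-$. On a small ball, $|y(v)|\leqslant C|v|\leqslant\delta$ and $f(w(v))-f(p)\leqslant-\varepsilon|v|^2$, so dominated convergence still applies. The integrand in \eqref{laplace} now tends to
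\[
e^{(Q(z^+)-Q(z))/2}\,\varphi(z+z^+)\,\lambda_0(b_\calo)=e^{-Q(z)/2}\varphi(z)\,a(X).
\]
Here $\lambda_0(b_\calo)=a(X)$ because $\theta$ vanishes upon contraction with any vector of $(V^-)^\perp$. This is the same limit as before.
\end{remark}

\begin{thebibliography}{99}
\bibitem{ab} D. M. Austin and P. J. Braam. Morse-Bott theory and equivariant cohomology. In \emph{The Floer Memorial Volume}, Progr. Math. 133, pages 123--183. Birkh\"auser, 1995.
\bibitem{berman} R. Berman. Bergman kernels and local holomorphic Morse inequalities. \emph{Math. Z.}, 248:325--344, 2004.
\bibitem{bismut} J.-M. Bismut. The Witten complex and the degenerate Morse inequalities. \emph{J. Differential Geom.}, 23:207--240, 1986.
\bibitem{bl} J.-M. Bismut and G. Lebeau. Complex immersions and Quillen metrics. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 74, 1991.
\bibitem{bz} J.-M. Bismut and W. Zhang. Milnor and Ray-Singer metrics on the equivariant determinant of a flat vector bundle. \emph{Geom. Funct. Anal.}, 4:136--212, 1994.
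\bibitem{bonciocat} C. M. Bonciocat. Revisiting the Cohen-Jones-Segal construction in Morse-Bott theory. arXiv:2409.11278.
\bibitem{burghelea} D. Burghelea. A short course on Witten Helffer-Sj\"ostrand theory. arXiv:math/0101063.
\bibitem{bh} D. Burghelea and S. Haller. The geometric complex of a Morse-Bott-Smale pair and an extension of a theorem by Bismut-Zhang. arXiv:math/0409166.
\bibitem{chen} E. J.-T. Chen. Semi-classical heat kernel asymptotics and Morse inequalities. arXiv:2401.04409.
\bibitem{fot} Y. F\'elix, J. Oprea, and D. Tanr\'e. \emph{Algebraic Models in Geometry}. Oxford University Press, 2008.
\bibitem{hs} B. Helffer and J. Sj\"ostrand. Puits multiples en m\'ecanique semi-classique IV: \'etude du complexe de Witten. \emph{Comm. Partial Differential Equations}, 10:245--340, 1985.
\bibitem{hsbott} B. Helffer and J. Sj\"ostrand. A proof of the Bott inequalities. In \emph{Algebraic Analysis, Vol. I}, pages 171--183. Academic Press, 1988.
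\bibitem{witten} E. Witten. Supersymmetry and Morse theory. \emph{J. Differential Geom.}, 17:661--692, 1982.
\bibitem{zhang} W. Zhang. \emph{Lectures on Chern-Weil Theory and Witten Deformations}. World Scientific, 2001.
\bibitem{zhuang} H. Zhuang. Analytic and topological realizations of the invariant Thom-Smale complex. arXiv:2311.10417.
\end{thebibliography}
\end{document}
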